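\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsfonts,amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\mathchardef\mhyphen="2D
\newcommand\UU{\mathcal{U}}
\newcommand\MM{\mathbb{M}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Idx{\mathsf{Idx}\,}
\newcommand\Pos{\mathsf{Pos}\,}
\newcommand\Id{\mathsf{Id}}
\newcommand\Pb{\mathsf{Pb}\,}
\newcommand\Slice{\mathsf{Slice}\,}
\newcommand\ooGrp{\infty\mhyphen\mathsf{Grp}}
\newcommand\out{\mathsf{out}\,}
\newcommand\inp[1]{\mathsf{in}_{#1}}
\newcommand\lf{\mathsf{lf}}
\newcommand\nd{\mathsf{nd}}
\newcommand\ap{\mathsf{ap}}
\newcommand\refl{\mathsf{refl}}
\newcommand\da{{\downarrow}}
\newcommand\tsum{\textstyle\sum}
\newcommand\tprod{\textstyle\prod}
\newcommand\cmp[1]{\langle #1 \rangle}

\begin{document}

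\title{Types Are Internal $\infty$-Groupoids\\ Because Opetopes Are Acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Finster, Allioux and Sozeau defined $\infty$-groupoids inside a type
  theory with a universe of strict polynomial monads. Their main
  theorem says that these form a type equivalent to the universe of
  types. We give a short, self-contained proof which needs neither
  their dependent monads nor their coinductive comparison theorem. In
  each dimension, the associative operations on a type are the
  solutions of one linear equation between cochains on opetopes.
  Existence and uniqueness then both follow from the acyclicity of the
  opetopic cochain complex, which we prove by acyclic models.
\end{abstract}

\section{Introduction}

A guiding idea of Homotopy Type Theory is that a type, together with
its iterated identity types, is an $\infty$-groupoid. This was first
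made precise from outside the theory~\cite{vdBG,Lum}, since an
internal statement has to hold infinitely many coherence laws in a
single expression. Finster, Allioux and Sozeau~\cite{FAS} found a way
to write one. They add to type theory a universe of polynomial monads
whose laws hold definitionally, and use it to transcribe the opetopic
approach of Baez and Dolan~\cite{BD}. They obtain a type $\ooGrp$, an
element of which consists of a type $A$ of objects and an infinite
tower of operations, each witnessing the laws of the one below.

Why should there be exactly one such tower over every $A$? The
difficulty is that its finite parts are far from unique. The first
operation is an arbitrary function $A \to A$, and only the existence
of the second forces it to be the identity. The second composes $m$
paths for each $m$, and may differ from concatenation by an arbitrary
family of loops $f(m) : \prod_{a}\, a = a$. The existence of the third
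forces $f(m) = (1-m) f(0)$, and a discrepancy of this form can be
absorbed by an automorphism of the type of arrows.

The last sentence says that a cocycle is a coboundary, and our plan is
to show that the same thing happens in every dimension. Above
dimension zero, any two operations differ by a cochain $f$ on
opetopes, with values in an iterated loop space of $A \to A$. Once an
origin is chosen, an operation can be continued one step further
exactly when
\[ \delta f = b \]
for a certain cocycle $b$, and solutions which differ by a coboundary
are isomorphic. So everything comes down to one fact about finite
trees: the cochain complex of opetopes is acyclic. We deduce the main
result of~\cite{FAS}, constructively and for arbitrary types:

\begin{thm*}
  The map $\Upsilon : \ooGrp \to \UU$ which sends an $\infty$-groupoid
  to its type of objects is an equivalence.
\end{thm*}

\subsection{Related Work}

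\subsubsection{The Original Proof}

The only earlier proof we know is that of~\cite{FAS}. It introduces a
second universe, of \emph{dependent monads}, with its own constructors
and rewrite rules. It obtains existence from a theorem on slices of
dependent monads (Theorem~1 there), and uniqueness from a separate
coinductive comparison of an opetopic type with a dependent monad
(Theorem~2 there). Both are proved in an appendix. We use none of
this. Here a single equation gives both existence and uniqueness, the
induction carries no compatibility between a comparison map and the
monad structure, and the path algebra is confined to
Lemma~\ref{lem:linear}.

There is a further reason to avoid the comparison theorem. It asserts
that agreement of the first two families, and of the unit and
multiplication, implies agreement in all dimensions. As stated in the
body of~\cite{FAS}, this appears to be too strong. Over the monad
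$\Pb \Id\, \top$, a pointed type $(B,b_0)$ gives the dependent monad
$\mathsf{Pb}\da\,(\Id\da\,B)\,(\lambda\, b\, \_ \to b = b_0)$. Its
indices are contractible and its constructors form $\Omega B$ under
concatenation. Now take the two connected $2$-types with
$\pi_1 = \pi_2 = \ZZ/2$. Their loop spaces have the same unit and
multiplication, so the hypotheses hold. But their associators, which
the opetopic types record, represent different classes in
$H^3(\ZZ/2;\ZZ/2)$; see~\cite{BL}. This is only a sketch, and nothing
below depends on it. It indicates why our proof uses a special
property of the identity monad.

\subsubsection{Homological Methods}

Acyclic models are due to Eilenberg and Mac~Lane~\cite{EM}, and we use
them in the functorial form of Barr and Beck~\cite{BB}. The
differential ``output minus inputs'' appears in Steiner's description
of opetopes~\cite{Steiner}, and Ba\v{s}i\'c and Nikolaus study a
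related homology of dendroidal sets~\cite{BN}. Correcting a
multiplication by a cochain is classical obstruction theory, as
in~\cite{Rob}, and Kraus~\cite{Kraus} contracts an infinite tower of
coherences for a different purpose. Lemma~\ref{lem:lift} is a form of
the observation of~\cite{KJBM} that trees of trees are trees with
circles drawn on them. Lemma~\ref{lem:assoc} extends the derivation of
the algebra laws in~\cite[Section III-A]{FAS}.

\subsection{Preliminaries}
\label{sec:prelim}

We work in the type theory of~\cite{FAS}, including univalence, but
without dependent monads. We use no higher inductive types,
truncations or choice. Coinductive records are understood as terminal
coalgebras, so that each is equivalent to the limit of its finite
unfoldings~\cite{ACS}. Some such principle is needed in order to
identify two opetopic types at all; in~\cite{FAS} it is the passage
from an equivalence of opetopic types to an identification.

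We write $=$ for the identity type and $*$ for concatenation of paths.
For any type $B$, the map $b \mapsto (b = -)$ is an equivalence from
$B$ to the type of families over $B$ with contractible total space.
This follows from univalence and~\cite[Theorem 5.8.2]{HoTT}.

An \emph{H-space} is a pointed type $(G,0)$ with a binary operation
$+$ for which $0$ is a two-sided unit. It is an \emph{abelian H-group}
if $+$ is also associative and commutative and has inverses. An
\emph{action} of such a group satisfies $0 \cdot y = y$ and
$(g+g') \cdot y = g \cdot (g' \cdot y)$. No coherence is required of
these laws. When we state an equation we mean that we construct a
path, and since we never need to compare the paths so constructed, we
may calculate as in an ordinary abelian group.

We use two standard facts about loops. First, by the Eckmann--Hilton
argument, the loop space $\Omega G$ of an H-space is an abelian
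H-group under concatenation, and looping a sum map $G^k \to G$ gives
the sum map of $\Omega G$. Second, if two pointed maps are homotopic
as unpointed maps, then their loopings differ by a conjugation. They
therefore agree when the loop space of the target is commutative.

\section{Polynomial Monads and Their Shapes}

We begin by recalling the universe $\MM$ of~\cite{FAS}. We then
explain how to compare its monads with ordinary monads made of sets.

\subsection{The Universe of Monads}

A code $M : \MM$ has a type $\Idx M$ of \emph{indices} and, for each
index $i$, a type of \emph{constructors} $c$ with output $\out c = i$.
A constructor has a type $\Pos c$ of \emph{positions}, and each
position $p$ has an input index $\inp{p} c$. There is a unit $\eta_i$
with output $i$ and a single input $i$. Given $c$ and constructors
$d_p$ with outputs $\inp{p} c$, there is a product $\mu(c,d)$ with
output $\out c$. Its positions are the pairs $(p,q)$ with
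$q : \Pos d_p$, and its inputs are the $\inp{q} d_p$. The unit and
associativity laws, and their counterparts for positions, hold
definitionally. A \emph{decoration} of $c$ in a family
$Y : \Idx M \to \UU$ is an element $\nu : \prod_p Y(\inp{p} c)$.

\subsubsection{The identity monad}

The code $\Id$ has one index and one constructor, with one position.

\subsubsection{The pullback monad}

The indices of $\Pb M\,Y$ are pairs $(i,y)$ with $y : Y\,i$. A
constructor with output $(i,y)$ is a constructor $c$ with output $i$
together with a decoration $\nu$, and its inputs are the
$(\inp{p} c, \nu_p)$. The unit copies $y$ to its input. Multiplication
is that of $M$, with the intermediate decoration forgotten.

\subsubsection{The slice monad}

A \emph{tree} with root $i$ is either $\lf\,i$, or $\nd(c,t)$ where
$\out c = i$ and each $t_p$ is a tree with root $\inp{p} c$. Its
\emph{composite} is given by
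\[ |\lf\,i| = \eta_i, \qquad |\nd(c,t)| = \mu(c, p \mapsto |t_p|). \]
Thus the positions of $|t|$ are the leaves of $t$. We write $t[v]$ for
the constructor at a node $v$, and $r$ for the root node.

The indices of $M^+ = \Slice M$ are the constructors of $M$. Its
constructors are the trees $t$, with output $|t|$, with the nodes as
positions, and with inputs $t[v]$. The unit on $c$ is the
\emph{corolla}, the tree whose only node is $c$. Multiplication
substitutes for each node $v$ of a tree $s$ a tree $\phi_v$ with
composite $s[v]$. It fixes $\lf\,i$, and
\begin{equation}\label{eq:subst}
  \mu(\nd(c,s),\phi) = \gamma\bigl(\phi_r,\ p \mapsto \mu(s_p,\phi|_p)\bigr).
\end{equation}
Here $\phi|_p$ is the restriction to $s_p$, and $\gamma(w,u)$, defined
by recursion on $w$, \emph{grafts} the tree $u_q$ onto each leaf $q$
of $w$. We write $M^{+k}$ for the $k$-fold slice.

\subsection{Discrete Monads}

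A \emph{discrete monad} consists of the same data, with the laws
holding as equations, where the indices and constructors form sets and
each type of positions has a finite enumeration. These are ordinary
finitary polynomial monads, and they need not have codes in $\MM$. The
slice of a discrete monad is again one~\cite[Section 3]{KJBM}. In
particular $S_n = \Id^{+n}$ is discrete. Its indices are the
\emph{$n$-opetopes}.

Let $S$ be discrete, and let $M$ be either a code or discrete. A
\emph{morphism} $g : M \to S$ maps indices to indices and constructors
to constructors, bijectively on positions. It must respect outputs,
inputs, $\eta$, $\mu$ and the pairing of positions. It need not
respect enumerations, which serve only to define finite sums. As $S$
is made of sets, all these conditions are propositions, so no
coherence problem arises. Relabelling trees gives a morphism
$g^+ : M^+ \to S^+$, and forgetting decorations gives a morphism
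$\Pb M\,Y \to S$.

For a constructor $c$ of $S$ and an index $i$ of $M$ over $\out c$,
let $L_i(c)$ be the type of \emph{lifts} of $c$ with output $i$, that
is, of those $\tilde c$ with $g\tilde c = c$. For a tree $t$ of $S$,
let $L^*_i(t)$ be the type of its lifts with root $i$.

\begin{defn}
  A morphism is \textbf{exact} if each $L_i(\eta_{gi})$ is
  contractible and each of the maps
  \[ \mu : \tsum_{\tilde c : L_i(c)} \tprod_p L_{\inp{p}\tilde c}(d_p)
     \longrightarrow L_i(\mu(c,d)) \]
  is an equivalence.
\end{defn}

\begin{lem}\label{lem:lift}
  Let $g : M \to S$ be a morphism.
  \begin{enumerate}
  \item[(a)] The morphism $g^+$ is exact.
  \item[(b)] If $g$ is exact, then taking composites is an equivalence
    $L^*_i(t) \to L_i(|t|)$. That is, a constructor of $S^+$ has a
    unique lift with any prescribed lift of its output.
  \end{enumerate}
\end{lem}

\begin{proof}
  By the definition of trees, $L^*_i(\lf\,(gi))$ is contractible and
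  \begin{equation}\label{eq:lifts}
    L^*_i(\nd(c,t)) \simeq
    \tsum_{\tilde c : L_i(c)} \tprod_p L^*_{\inp{p}\tilde c}(t_p).
  \end{equation}
  Part (b) follows by induction on $t$, the two cases being the two
  clauses of exactness.

  For (a), the lifts of a corolla are the corollas on the lifts of its
  node, so there is exactly one with each composite. This is the first
  clause. Next, induction on $w$ using \eqref{eq:lifts} shows that
  grafting is an equivalence
  \begin{equation}\label{eq:graft}
    \tsum_{\tilde w : L^*_i(w)} \tprod_q L^*_{\inp{q}|\tilde w|}(u_q)
    \simeq L^*_i(\gamma(w,u)).
  \end{equation}
  The map in the second clause is fibrewise over the composite, so we
  may sum over composites. We must then show that substitution is an
  equivalence to $L^*_i(\mu(s,\phi))$ from the type of pairs
  $(\tilde s,\tilde\phi)$, where $\tilde s : L^*_i(s)$ and
  $\tilde\phi_v$ is a lift of $\phi_v$ with composite $\tilde s[v]$.

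  We use induction on $s$. For a leaf, both types are contractible.
  For a node with subtrees $s_p$, such a pair consists of a lift
  $\tilde c$ of the root node, a lift $\tilde w$ of $\phi_r$ with
  $|\tilde w| = \tilde c$, and for each $p$ a pair over
  $(s_p,\phi|_p)$ with root $\inp{p}\tilde c$. The first two amount to
  $\tilde w : L^*_i(\phi_r)$. By induction, the rest amount to lifts
  of the $\mu(s_p,\phi|_p)$ with roots $\inp{p}|\tilde w|$. Now apply
  \eqref{eq:graft} and \eqref{eq:subst}.
\end{proof}

\section{Opetopic Types}

In this section we recall the definition of $\infty$-groupoid and
restate it as a tower of operations.

\subsection{The Tower}
\label{sec:tower}

An \emph{opetopic type} over $M_0$ is an element of the coinductive
record which unfolds to a sequence of families
\[ X_n : \Idx M_n \to \UU, \qquad M_{n+1} = (\Pb M_n\,X_n)^+ . \]
An index of $M_{n+1}$ is a tuple $(i,y,c,\nu)$, where $y : X_n\,i$,
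$\out c = i$, and $\nu$ decorates $c$ in $X_n$. The family $X_{n+1}$
is \emph{multiplicative} if $\sum_y X_{n+1}(i,y,c,\nu)$ is
contractible for all $i$, $c$ and $\nu$. This is a proposition.

\begin{defn}[\cite{FAS}]
  An \textbf{$\infty$-groupoid} is an opetopic type over $M_0 = \Id$
  in which $X_1, X_2, \dots$ are all multiplicative. Its \textbf{type
  of objects} is the value of $X_0$ at the only index.
\end{defn}

Fix $A : \UU$, and let $X_0$ have value $A$. Let $T_n$ be the type of
sequences $(X_1,\dots,X_n)$ of multiplicative families, so that $T_0$
is the unit type, and let $\pi : T_{n+1} \to T_n$ forget the last
family. The fibre of $\Upsilon$ over $A$ is then the limit
\begin{equation}\label{eq:limit}
  \tsum_{y : \prod_n T_n} \tprod_n\ \pi(y_{n+1}) = y_n .
\end{equation}

Each point of $T_n$ determines a \emph{shape} morphism
$\sigma_n : M_n \to S_n$. We let $\sigma_0$ be the identity, and
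$\sigma_{n+1}$ the slice of the induced morphism
$\Pb M_n\,X_n \to S_n$. By Lemma~\ref{lem:lift}(a), every $\sigma_n$
and every $\sigma_n^+$ is exact.

\subsection{Operations and Associators}

An \emph{operation} $\alpha$ on a family $Y : \Idx M \to \UU$ assigns
to each constructor $c$ and decoration $\nu$ an element
$\alpha_c(\nu) : Y(\out c)$. Its \emph{graph} is the family
\[ Y^\alpha(i,y,c,\nu) = \bigl(\alpha_c(\nu) = y\bigr) \]
over $(\Pb M\,Y)^+$. By Section~\ref{sec:prelim}, taking graphs is an
equivalence from operations to multiplicative families. So a point of
$T_{n+1}$ is a point of $T_n$ with an operation on its last family.

We can evaluate a tree $t$ on a decoration $\nu$ of its leaves by
applying $\alpha$ at each node. The tree $\lf\,i$ returns the value on
its leaf, and
\[ \alpha^{\nd(c,t)}(\nu) = \alpha_c\bigl(p \mapsto \alpha^{t_p}(\nu|_p)\bigr). \]

\begin{defn}
  An \textbf{associator} for $\alpha$ is a family of paths
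  $a_t(\nu) : \alpha_{|t|}(\nu) = \alpha^t(\nu)$, for all $t$ and
  $\nu$. We call $\alpha$ \textbf{associative} if we are given one. No
  coherence is required.
\end{defn}

Let us unfold what an operation on $Y^\alpha$ is. Its argument is a
tree of $\Pb M\,Y$ with nodes decorated in $Y^\alpha$. This is a tree
$t$ of $M$ with a \emph{filling} $\theta$, which consists of a value
on each edge and a path $\theta_v$ at each node. Precisely, a filling
of $\lf\,i$ is an element of $Y\,i$. A filling of $\nd(c,t)$ consists
of fillings $\theta|_p$ of the $t_p$, with root values $y_p$ say, a
root value $y$, and a path $\theta_r : \alpha_c((y_p)_p) = y$.

On a filling with leaf values $\nu$ and root value $y$, the operation
must return a path $\alpha_{|t|}(\nu) = y$. The filling itself
provides a path $\cmp{\theta} : \alpha^t(\nu) = y$, namely $\refl$ for
a leaf, and for a node
\[ \cmp{\theta} = \ap_{\alpha_c}\bigl(\cmp{\theta|_p}\bigr)_p * \theta_r . \]

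\begin{lem}\label{lem:assoc}
  The formula $\beta(t,\theta) = a_t(\nu) * \cmp{\theta}$ defines an
  equivalence between associators $a$ for $\alpha$ and operations
  $\beta$ on $Y^\alpha$. It does so separately for each tree $t$.
\end{lem}

\begin{proof}
  The pair $(y,\theta_r)$ ranges over a contractible type. By
  induction on $t$, the map $\theta \mapsto \nu$ is therefore an
  equivalence from fillings of $t$ to decorations of $|t|$.
  Concatenation with $\cmp{\theta}$ is also an equivalence.
\end{proof}

\section{The Cohomology of Opetopes}
\label{sec:cohomology}

We now prove the combinatorial fact behind the theorem. Throughout
this section, monads are discrete and $G$ is a fixed abelian H-group.

\subsection{Cochains}

Let $O_k(M) = \Idx M^{+k}$. Thus $O_0$, $O_1$ and $O_2$ are the
indices, constructors and trees of $M$, and $O_{k+1}(M)$ consists of
the constructors of $M^{+k}$. Put $C^k(M) = (O_k(M) \to G)$, and
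define $\delta : C^k(M) \to C^{k+1}(M)$ by
\[ (\delta f)(c) = f(\out c) - \tsum_p f(\inp{p} c). \]
Note that $C^{k+1}(M) = C^k(M^+)$, with the same $\delta$. A morphism
$g$ induces maps $g^*$ which commute with $\delta$.

Suppose that $f : C^1(M)$ satisfies
\begin{equation}\label{eq:additive}
  f(\eta_i) = 0, \qquad f(\mu(c,d)) = f(c) + \tsum_p f(d_p).
\end{equation}
Then $f(|t|) = \sum_v f(t[v])$ by induction on $t$, which says that
$\delta f = 0$. Every coboundary satisfies \eqref{eq:additive},
because the intermediate indices cancel. Applying this to each
$M^{+k}$ gives $\delta\delta = 0$.

\subsection{Based Monads and Their Models}

Slicing lowers the degree of a cochain by one, which suggests an
induction on degree. For this we need a class of monads which contains
$\Id$ and enough slices.

\begin{defn}
  A \textbf{based monad} is a discrete monad with a subset $V$ of its
  indices, such that every index $i$ is the output of exactly one
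  constructor $z_i$ whose inputs all lie in $V$. Morphisms of based
  monads must carry $V$ into $V$, and hence preserve the $z_i$.
\end{defn}

The monad $\Id$ is based, with $V$ its only index.

Let $M$ be based, and call a tree \emph{closed} if the indices of its
leaves lie in $V$. The \emph{model} $FM$ is the free monad whose
indices are the closed trees, with one generator for each closed tree
$\nd(c,s)$, having that tree as output and the $s_p$ as inputs.
Concretely, a constructor with output $s$ is a \emph{stump} of $s$. A
stump is either trivial, with the single input $s$, or, when
$s = \nd(c,(s_p)_p)$, it is the root node together with a stump of
each $s_p$. Its inputs are the closed trees left above the cut.
Multiplication is grafting, and the generators are the stumps with one
node.

The point of this construction is that both $FM$ and its slice are
based.
\begin{itemize}
\item In $FM$, take as base the trees $\lf\,i$ with $i \in V$. The
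  only stump of $s$ whose inputs are all of this form is the whole of
  $s$.
\item In $(FM)^+$, take as base the generators. Since $FM$ is free,
  each of its constructors is the composite of exactly one tree of
  generators.
\end{itemize}
Relabelling makes $M \mapsto FM$ and $M \mapsto (FM)^+$ functors on
based monads. There is a natural morphism of based monads
$\epsilon : FM \to M$, which sends a closed tree to its root and a
stump to its composite in $M$.

\begin{lem}\label{lem:section}
  For $k \geq 2$, the map $\epsilon : O_k(FM) \to O_k(M)$ has a
  section $\kappa$ which is natural in the based monad $M$.
\end{lem}

\begin{proof}
  Given a tree $t$, graft the corolla on $z_j$ onto each leaf of index
  $j$. The result is closed and has $t$ as a stump. Let $\kappa(t)$ be
  the tree of generators which composes to this stump. Then
  $\epsilon\kappa(t) = t$, and $\kappa$ is natural because morphisms
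  preserve the $z_j$. This settles $k = 2$.

  For $k > 2$, the morphism $\epsilon^{+(k-2)}$ is exact by
  Lemma~\ref{lem:lift}(a). By part (b), each $o : O_k(M)$ has a unique
  lift with output $\kappa(\out o)$, which we take as $\kappa(o)$.
  Naturality follows from uniqueness.
\end{proof}

\subsection{The Contraction}

\begin{thm}\label{thm:contraction}
  There are additive maps $h^k_M : C^{k+1}(M) \to C^k(M)$ for
  $k \geq 0$, natural in the based monad $M$, such that
  \begin{equation}\label{eq:homotopy}
    h^k \delta + \delta h^{k-1} = 1 \quad\text{on } C^k(M)
    \text{ for } k \geq 1 .
  \end{equation}
\end{thm}

\begin{proof}
  We use induction on $k$, for all based monads at once. For a
  constructor $c$, let $\hat c$ be the tree with root node $c$ and the
  corolla on $z_{\inp{p} c}$ above each position $p$. Its composite
  has all inputs in $V$, so it is $z_{\out c}$. Put
  \[ (h^0 f)(i) = f(z_i), \qquad (h^1 f)(c) = -f(\hat c). \]
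  These are natural and additive. For $f : C^1(M)$ we have
  \begin{align*}
    (h^1\delta f)(c) &= f(c) + \tsum_p f(z_{\inp{p} c}) - f(z_{\out c}) \\
                     &= f(c) - (\delta h^0 f)(c),
  \end{align*}
  which is \eqref{eq:homotopy} for $k = 1$.

  Let $k \geq 2$. We apply \eqref{eq:homotopy} in degree $k-1$ twice.
  First, put $u = h^{k-1}_{(FM)^+}$ and $u' = h^{k-2}_{(FM)^+}$. Since
  $C^{k-1}((FM)^+) = C^k(FM)$, we have
  \[ u\delta = 1 - \delta u' \quad\text{on } C^k(FM). \]
  Second, the endomorphism $\rho = 1 - \delta h^{k-1}_{FM}$ of
  $C^k(FM)$ satisfies
  \[ \rho\delta = \delta - \delta(1 - \delta h^{k-2}_{FM}) = 0 . \]
  Define $h^k_M = \kappa^* \rho\, u\, \epsilon^*$, a composite of
  natural additive maps. Using the naturality of $h^{k-1}$ along
  $\epsilon$, we find
  \begin{align*}
    h^k_M \delta
      &= \kappa^* \rho\, (1 - \delta u')\, \epsilon^*
       = \kappa^* \rho\, \epsilon^* \\
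      &= \kappa^* \epsilon^* (1 - \delta h^{k-1}_M)
       = 1 - \delta h^{k-1}_M . \qedhere
  \end{align*}
\end{proof}

\begin{cor}\label{cor:acyclic}
  For $n \geq 0$ and $k \geq 1$, from $f : C^k(S_n)$ with
  $\delta f = 0$ we can construct $e : C^{k-1}(S_n)$ with
  $\delta e = f$.
\end{cor}

\begin{proof}
  We have $C^k(S_n) = C^{n+k}(\Id)$. Take $e = h^{n+k-1}_{\Id} f$.
\end{proof}

\section{Existence and Uniqueness of the Groupoid Structure}

It remains to connect operations with cochains. Fix a point of $T_n$,
and write $M = M_n$, $Y = X_n$ and $S = S_n$. Recall that indices,
constructors and trees of $M$ have shapes in $S$.

\subsection{Linear Operations}

For a constructor $o$ of $S$, let $K(o)$ be the type of functions
which assign to each $c$ of shape $o$, and each decoration of $c$, an
element of $Y(\out c)$. An operation on $Y$ is the same as an element
of $\prod_o K(o)$.

\begin{defn}
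  Let $G$ be an H-space with a map $g \mapsto (g \cdot -)$ to
  $\prod_i (Y\,i \to Y\,i)$ which sends $0$ to the identity. An
  operation $\alpha$ is \textbf{linear} over $G$ if
  \begin{enumerate}
  \item[(L1)] for each $o$, the map $G \to K(o)$ given by
    $g \mapsto g \cdot \alpha$ is an equivalence, and
  \item[(L2)] for all $c$, $\nu$ and $(g_p)_p$ we have
    \[ \alpha_c(p \mapsto g_p \cdot \nu_p)
       = \bigl(\tsum_p g_p\bigr) \cdot \alpha_c(\nu). \]
  \end{enumerate}
\end{defn}

For $n = 0$, an operation is a function $A \to A$. The identity is
linear over the H-space $A \to A$, acting by application. The next
lemma passes linearity up the tower.

\begin{lem}\label{lem:linear}
  If $\alpha$ is linear over $G$, then the abelian H-group $\Omega G$
  acts on $Y^\alpha$, and every operation on $Y^\alpha$ is linear over
  $\Omega G$.
\end{lem}

\begin{proof}
  By looping the given map, each $\ell : \Omega G$ yields loops
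  $\ell_y : y = y$ for all $y : Y\,i$. These are additive in $\ell$.
  By path induction they are also natural, meaning that
  $\ell_y * \xi = \xi * \ell_{y'}$ for $\xi : y = y'$. Define the
  action on $\xi : \alpha_c(\nu) = y$ by
  $\ell \cdot \xi = \xi * \ell_y$.

  Point $K(o)$ at $\alpha$. Looping (L1) shows that
  \begin{equation}\label{eq:loop1}
    \Omega G \to \Omega K(o), \qquad
    \ell \mapsto \bigl(\ell_{\alpha_c(\nu)}\bigr)_{c,\nu}
  \end{equation}
  is an equivalence. In particular $\Omega K(o)$ is commutative. The
  two sides of (L2) are homotopic maps $G^{\Pos o} \to K(o)$, both
  pointed, so their loopings agree:
  \begin{equation}\label{eq:loop2}
    \ap_{\alpha_c}\bigl((\ell_p)_{\nu_p}\bigr)_p
    = \bigl(\tsum_p \ell_p\bigr)_{\alpha_c(\nu)} .
  \end{equation}
  Now let $\beta$ be an operation on $Y^\alpha$. By
  Lemma~\ref{lem:assoc} we may write
  $\beta(t,\theta) = a_t(\nu) * \cmp{\theta}$.

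  \emph{Proof of (L1).} The shape of an argument of $\beta$ is a tree
  $\tau$ of $S$. Lemma~\ref{lem:assoc} identifies $K(\tau)$ with the
  type of families of paths $\alpha_{|t|}(\nu) = \alpha^t(\nu)$, where
  $t$ ranges over trees of shape $\tau$. By naturality,
  $\ell \cdot \beta$ corresponds to the family
  \[ \ell_{\alpha_{|t|}(\nu)} * a_t(\nu). \]
  By Lemma~\ref{lem:lift}(b), $t \mapsto |t|$ is an equivalence from
  trees of shape $\tau$ to constructors of shape $|\tau|$. So
  $\ell \mapsto \ell \cdot \beta$ is the equivalence \eqref{eq:loop1}
  for $o = |\tau|$, followed by reindexing along an equivalence and by
  concatenation with fixed paths.

  \emph{Proof of (L2).} Let $\theta$ be a filling with root value $y$,
  and obtain $\theta'$ by acting with $\ell_v$ on each $\theta_v$. The
  values on edges do not change, so neither does $a_t(\nu)$. It
  therefore suffices to show that
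  $\cmp{\theta'} = \cmp{\theta} * (\sum_v \ell_v)_y$. This is trivial
  for a leaf. For $\nd(c,t)$, let $m_p$ be the sum of the $\ell_v$
  over the nodes of $t_p$. Put $\xi_p = \cmp{\theta|_p}$ and
  $y' = \alpha_c((y_p)_p)$. By the inductive hypothesis,
  \eqref{eq:loop2} and naturality, in that order,
  \begin{align*}
    \cmp{\theta'}
      &= \ap_{\alpha_c}\bigl(\xi_p * (m_p)_{y_p}\bigr)_p
         * \theta_r * (\ell_r)_y \\
      &= \ap_{\alpha_c}(\xi_p)_p * \bigl(\tsum_p m_p\bigr)_{y'}
         * \theta_r * (\ell_r)_y \\
      &= \cmp{\theta} * \bigl(\tsum_p m_p + \ell_r\bigr)_y . \qedhere
  \end{align*}
\end{proof}

\subsection{Solving the Associativity Equation}

Once we have one linear operation, the associative operations are
described by linear algebra.

\begin{lem}\label{lem:solve}
  Suppose that an abelian H-group $G$ acts on $Y$ and that some
  operation $\alpha$ is linear over $G$. Then
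  \begin{enumerate}
  \item[(a)] $Y$ has an associative operation, and
  \item[(b)] any two associative operations $\beta$, $\beta'$ satisfy
    $(Y,\beta) = (Y,\beta')$ in the type of families over $M$ equipped
    with an operation.
  \end{enumerate}
\end{lem}

\begin{proof}
  We evaluate cochains of $S$ on $M$ by taking shapes. By (L1), every
  operation has the form $f\alpha$ for some $f : C^1(S)$, where
  $(f\alpha)_c = f(c) \cdot \alpha_c$. By (L2) and induction on $t$,
  \begin{equation}\label{eq:scale}
    \parbox{0.8\columnwidth}{evaluating $t$ with
      $g_v \cdot \alpha_{t[v]}$ at each node $v$ gives
      $(\sum_v g_v) \cdot \alpha^t$.}
  \end{equation}

  Let $\tau$ be a tree of $S$. By Lemma~\ref{lem:lift}(b), the trees
  of shape $\tau$ correspond to the constructors of shape $|\tau|$, so
  their evaluations $\alpha^t$ form an element of $K(|\tau|)$. By (L1)
  there is thus a cochain $b : C^2(S)$ with
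  \[ \alpha^t = b(t) \cdot \alpha_{|t|} \quad\text{for all } t. \]
  For the same reason we may compare coefficients: if
  $g \cdot \alpha_{|t|} = g' \cdot \alpha_{|t|}$ for all $t$ of shape
  $\tau$, then $g = g'$. Now \eqref{eq:scale} gives
  \[ (f\alpha)^t = \bigl(b(t) + \tsum_v f(t[v])\bigr) \cdot \alpha_{|t|}, \]
  whereas $(f\alpha)_{|t|} = f(|t|) \cdot \alpha_{|t|}$. Hence
  \begin{equation}\label{eq:main}
    f\alpha \text{ is associative if and only if } \delta f = b .
  \end{equation}

  For (a), we check that $b$ satisfies \eqref{eq:additive} for the
  monad $S^+$. It vanishes on corollas, since evaluating the corolla
  on $c$ gives $\alpha_c$. As the slice of the shape morphism is
  exact, every tree of shape $\mu(\tau,\phi)$ is of the form
  $\mu(s,\psi)$, with $s$ of shape $\tau$ and $\psi_v$ of shape
  $\phi_v$. By induction on $w$, evaluating $\gamma(w,u)$ amounts to
  evaluating $w$ on the values of the $u_q$. By \eqref{eq:subst} and
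  induction on $s$, it follows that $\alpha^{\mu(s,\psi)}$ is the
  evaluation of $s$ with
  $\alpha^{\psi_v} = b(\phi_v) \cdot \alpha_{s[v]}$ at each node $v$.
  So \eqref{eq:scale} gives
  \[ \alpha^{\mu(s,\psi)}
     = \bigl(b(\tau) + \tsum_v b(\phi_v)\bigr) \cdot \alpha_{|s|} . \]
  Since $|\mu(s,\psi)| = |s|$, comparing coefficients yields the
  second equation of \eqref{eq:additive}. Thus $\delta b = 0$, and
  Corollary~\ref{cor:acyclic} provides a solution of \eqref{eq:main}.

  For (b), write $\beta = f\alpha$ and $\beta' = f'\alpha$. By
  \eqref{eq:main} we have $\delta(f'-f) = 0$, so
  Corollary~\ref{cor:acyclic} gives $e : C^0(S)$ with
  $f' - f = \delta e$. The maps $y \mapsto e(i) \cdot y$ are
  automorphisms of the types $Y\,i$, and by (L2)
  \begin{align*}
    \beta'_c(p \mapsto e(\inp{p} c) \cdot \nu_p)
      &= \bigl(f'(c) + \tsum_p e(\inp{p} c)\bigr) \cdot \alpha_c(\nu) \\
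      &= e(\out c) \cdot \beta_c(\nu).
  \end{align*}
  They therefore carry $\beta$ to $\beta'$, and univalence gives the
  required identification.
\end{proof}

We can now climb the tower.

\begin{thm}\label{thm:main}
  The map $\Upsilon : \ooGrp \to \UU$ is an equivalence.
\end{thm}

\begin{proof}
  Fix $A : \UU$. By induction on $n$ we construct
  \begin{itemize}
  \item a point $x_n : T_n$,
  \item an operation $\alpha_n$ on its last family, which is
    associative and is linear over some H-space, and
  \item a homotopy from $\pi : T_{n+2} \to T_{n+1}$ to the constant
    map at $x_{n+1} = (x_n,\alpha_n)$.
  \end{itemize}

  For $n = 0$, let $\alpha_0$ be the identity of $A$, which we have
  seen is linear. For any $\beta : A \to A$, the map $\beta^t$ applies
  $\beta$ once for each node of $t$. So the identity is associative,
  and taking $t$ to be a leaf shows that every associative $\beta$
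  equals the identity. By Lemma~\ref{lem:assoc}, the first operation
  of any point of $T_2$ is associative. This gives the homotopy.

  For the inductive step, let $Y$ be the last family of $x_{n+1}$,
  which is the graph of $\alpha_n$. It has an operation by
  Lemma~\ref{lem:assoc}, and all its operations are linear over an
  abelian H-group acting on it by Lemma~\ref{lem:linear}. By
  Lemma~\ref{lem:solve}(a) it has an associative operation, which we
  take as $\alpha_{n+1}$.

  Now consider a point $(x,\beta,\beta')$ of $T_{n+3}$, where
  $x : T_{n+1}$. The previous homotopy, applied to $(x,\beta)$,
  identifies $x$ with $x_{n+1}$. By path induction we may assume that
  $x$ is $x_{n+1}$. By Lemma~\ref{lem:assoc}, $\beta'$ is an
  associator for $\beta$, so Lemma~\ref{lem:solve}(b) gives
  $(Y,\beta) = (Y,\alpha_{n+1})$. As the multiplicativity of $Y$ is a
  proposition, this gives a path
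  $(x_{n+1},\beta) = (x_{n+1},\alpha_{n+1})$ in $T_{n+2}$, lying over
  $x_n$. The induction is complete.

  Every map $\pi : T_{n+1} \to T_n$ is thus homotopic to the constant
  map at $x_n$, the case $n = 0$ being trivial. The fibre
  \eqref{eq:limit} of $\Upsilon$ over $A$ is therefore equivalent to
  \[ \tprod_n \tsum_{y : T_n}\ x_n = y, \]
  which is a product of contractible types.
\end{proof}

It follows that every section of $\Upsilon$ is an equivalence. This
applies to the map $\Gamma : \UU \to \ooGrp$ of~\cite{FAS}, which
equips $A$ with a structure whose type of objects is $A$. So we also
recover the theorem in the form given there as Theorem~3.

\section{Conclusion}

We have shown that a type carries a unique opetopic $\infty$-groupoid
structure by solving one linear equation in each dimension. The only
strict structure needed is the one used to state the theorem, namely
$\Id$, $\Pb$ and $\Slice$. We close with two directions for further
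work.

\subsection{Future Directions}

\subsubsection{Formalization}

The proof has not been checked by machine.
Section~\ref{sec:cohomology} concerns only sets and equational
reasoning in an H-group, so it could be formalized independently of
the rewrite rules of $\MM$.

\subsubsection{Other Higher Structures}

For structures such as $\mathbb{A}_\infty$-groups we do not expect the
corresponding cohomology to vanish. An analogue of
equation~\eqref{eq:main} might then give an internal obstruction
theory, and with it an approach to the delooping question raised
in~\cite{FAS}.

\end{document}
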